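\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Dphi}{\Delta^\varphi}

\title{\textbf{Sharp Keller--Osserman conditions for inequalities\\ with arbitrary gradient terms on Carnot groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study non-negative entire solutions of $\Dphi u\ge f(u)l(|\nabla u|)$ on a Carnot group, where $l$ is any continuous function which is positive away from $0$. We prove that all locally Lipschitz solutions are constant under three integral conditions: the usual Keller--Osserman condition, a second condition at infinity which replaces the monotonicity of $l$, and a condition at zero gradient which involves the homogeneous dimension. The first two are always necessary. The third is necessary on the Heisenberg group, under mild regularity of $\varphi$ and $l$ near $0$, and the same holds on every Carnot group for operators such as the sub-Laplacian and the mean curvature operator. In Euclidean space we characterize the Liouville property without any such regularity.
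\end{abstract}

\section{Introduction and main results}

We begin by fixing the setting. Let $G$ be a Carnot group, written in exponential coordinates, with identity $o$, dilations $\delta_R$ and homogeneous dimension $Q$. Let $X_1,\dots,X_n$, $n\ge2$, be a left-invariant orthonormal frame of the first layer, and let $z\in\R^n$ be the first-layer coordinates, so that $X_iz_j=\delta_{ij}$. All differential operators are horizontal:
\[
\nabla u=(X_1u,\dots,X_nu),\qquad \operatorname{div}Y=\sum_iX_iY_i,\qquad \Delta=\sum_iX_i^2,
\]
and $\nabla^2u$ is the symmetric part of the matrix $(X_iX_ju)$. We write $d(x,y)$ for the Carnot--Carath\'eodory distance, $d(x)=d(o,x)$ and $B_r=\{d<r\}$. The Lebesgue measure of $B_r$ is $c_0r^Q$. The main examples are $\R^n$, where $Q=n$, and the Heisenberg group $H^m=\{(z,\tau)\in\R^{2m}\times\R\}$, where $n=2m$, $Q=2m+2$ and
\[
X_j=\partial_{z_j}+2z_{m+j}\partial_\tau,\qquad X_{m+j}=\partial_{z_{m+j}}-2z_j\partial_\tau,\qquad j=1,\dots,m.
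\]

The \emph{$\varphi$-Laplacian} is $\Dphi u=\operatorname{div}\cA(\nabla u)$, where $\cA(Y)=\varphi(|Y|)Y/|Y|$ and $\cA(0)=0$. We consider the inequality
\begin{equation}\label{main}
\Dphi u\ge f(u)\,l(|\nabla u|)\qquad\text{on }G
\end{equation}
under the following assumptions, which are in force throughout:
\begin{gather}
\varphi\in C^0([0,\infty))\cap C^1((0,\infty)),\quad \varphi(0)=0,\quad \varphi'>0\text{ on }(0,\infty);\label{Phi}\tag{$\Phi$}\\
f\in C^0([0,\infty))\text{ is non-decreasing},\quad f>0\text{ on }(0,\infty);\label{F}\tag{$F$}\\
l\in C^0([0,\infty)),\quad l>0\text{ on }(0,\infty).\label{L}\tag{$L$}
\end{gather}
Dividing $\varphi$ and $l$ by the same constant, we normalize $\varphi(1)=1$. A \emph{solution} is a non-negative function, locally Lipschitz with respect to $d$, which satisfies \eqref{main} weakly. The \emph{Liouville property} is the absence of non-constant solutions. A function $g$ is \emph{$C$-increasing} on an interval if, for some constant $C$, $g(s)\le Cg(t)$ whenever $s\le t$.

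For $\Delta u\ge f(u)$ in $\R^n$ the Liouville property was characterized by Keller \cite{Ke} and Osserman \cite{Os}; for general $\varphi$ and $l\equiv1$ see \cite{NU}. On $H^m$, Magliaro, Mari, Mastrolia and Rigoli \cite[Theorem 1.1]{MMMR} derived it, for $C^1$ solutions, from condition \eqref{KO1} below. They assume that
\begin{equation}\label{old}
l\text{ is $C$-increasing},\qquad \lim_{t\to0^+}\frac{\varphi(t)}{l(t)}=0,\qquad \frac{t\varphi'(t)}{l(t)}\in L^1(0^+)\setminus L^1(+\infty),
\end{equation}
together with homogeneity inequalities for $\varphi'$ and $l$. Brandolini and Magliaro \cite{BM1} removed these inequalities, passed to Carnot groups and proved sharpness for general $\varphi$. The case $l(0)=0$ needs a separate argument, which they gave on $H^m$ in \cite{BM2}. Gradient terms with the opposite monotonicity are treated in \cite{BFP}. As explained in the introduction of \cite{AMR}, this line of work depends on a monotonicity of $l$ and on the continuity of $\nabla u$.

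Test function methods avoid monotonicity at the price of power bounds; see Farina and Serrin \cite{FS} for $\R^n$. On Carnot groups, Albanese, Mari and Rigoli \cite{AMR} treat Lipschitz solutions, allowing also weights and non-monotone $\varphi$ and $f$, when
\begin{equation}\label{amr}
\varphi(t)\le Ct^{p-1},\quad l(t)\ge c\,t^{-a}\varphi(t),\quad f(s)\ge c\,s^\omega\text{ for large }s,\quad 0\le a\le p-1,\quad \omega>a.
\end{equation}
We refer to \cite{MRS,BMPR} for Riemannian manifolds and to \cite{GM} for recent work on semilinear equations with variable coefficients on Carnot groups.

Our purpose is to find the exact conditions when neither \eqref{old} nor \eqref{amr} is assumed. For $s\ge0$ and $t\ge1$ put
\[
F(s)=\int_0^sf,\qquad K(t)=\int_1^t\frac{s\varphi'(s)}{l(s)}\dd s,\qquad J(t)=\max_{1\le s\le t}\frac{\varphi(s)}{l(s)}.
\]
The functions $K$ and $J$ may be bounded. For $P=K,J$ we therefore set
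\[
P^{-1}(y)=\sup\big(\{1\}\cup\{t\ge1:P(t)\le y\}\big)\in[1,\infty],
\]
and agree that $1/\infty=0$. Small gradients are described by
\[
W(r)=\int_1^r\varphi^{-1}(s^{1-Q})\dd s\quad(r\ge1),\qquad \Lambda(t)=\min_{t\le s\le1}\frac{l(s)}{\varphi(s)}\quad(0<t\le1).
\]
Thus $W$ is a radial $\varphi$-harmonic function in $\R^Q$. It is increasing and concave, and $W'$ decreases from $1$ to $0$.

\begin{definition}
The \emph{Keller--Osserman conditions} for \eqref{main} are
\begin{gather}
\frac1{K^{-1}(F(s))}\in L^1(+\infty),\label{KO1}\tag{$KO_1$}\\
\frac1{J^{-1}(\lambda f(s))}\in L^1(+\infty)\quad\text{for some }\lambda>0.\label{KO2}\tag{$KO_2$}
\end{gather}
The \emph{divergence condition} is
\begin{equation}\label{D}\tag{$D$}
f(\eps W(r))\,\Lambda(W'(r))\notin L^1(+\infty)\quad\text{for every }\eps>0.
\end{equation}
\end{definition}

\begin{theorem}\label{thm1}
Let $G$ be a Carnot group and let $\varphi,f,l$ satisfy \eqref{Phi}, \eqref{F}, \eqref{L}. If \eqref{KO1}, \eqref{KO2} and \eqref{D} hold, then every solution $u$ of \eqref{main} is constant. If in addition $l(0)>0$, then $u\equiv0$.
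\end{theorem}

In \cite{MMMR} the integral defining $K$ starts from $0$. This does not affect \eqref{KO1}, because $F(s)\le F(s)+c\le F(s+c/f(1))$ for $s\ge1$ and $c\ge0$. If $l$ is $C$-increasing, \eqref{KO1} implies \eqref{KO2} (Proposition \ref{mono}), although in general the two conditions are independent (Example \ref{ex3}). Moreover, \eqref{D} clearly holds whenever
\begin{equation}\label{liminf}
\liminf_{t\to0^+}\frac{l(t)}{\varphi(t)}>0.
\end{equation}
Hence Theorem \ref{thm1} contains \cite[Theorems 1.1 and 1.2]{MMMR}. Both \eqref{old} and \eqref{amr} imply \eqref{liminf}, whereas \eqref{D} allows $l/\varphi$ to vanish at $0$.

To show that \eqref{D} is the exact threshold in the latter range, we use two regularity conditions near $0$:
\begin{gather}
\frac{t\varphi'(t)}{\varphi(t)}=p-1+O(t^\gamma)\quad\text{as }t\to0^+,\text{ for some }p>1,\ \gamma>0;\label{Phip}\tag{$\Phi_p$}\\
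l/\varphi\ \text{ is $C$-increasing on }(0,1].\label{L0}\tag{$L_0$}
\end{gather}
The $p$-Laplacian and sums of $p$-Laplacians satisfy \eqref{Phip}. So do $\varphi(t)=t/\sqrt{1+t^2}$ and $\varphi(t)=te^{t^2}$, with $p=2$.

\begin{theorem}\label{thm2}
Assume \eqref{Phi}, \eqref{F}, \eqref{L}. If \eqref{KO1} or \eqref{KO2} fails, then \eqref{main} has an unbounded $C^1$ solution on every Carnot group. Suppose further that one of the following holds:
\begin{itemize}
\item[(a)] $G$ is arbitrary and \eqref{liminf} holds, so that \eqref{D} is automatic;
\item[(b)] $G=H^m$, and \eqref{Phip}, \eqref{L0} hold;
\item[(c)] $G$ is arbitrary, and \eqref{Phip}, \eqref{L0} hold with $p=2$.
\end{itemize}
Then the following are equivalent:
\begin{itemize}
\item[i)] every solution of \eqref{main} is constant;
\item[ii)] every $C^1$ solution of \eqref{main} is constant;
\item[iii)] \eqref{KO1}, \eqref{KO2} and \eqref{D} hold.
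\end{itemize}
\end{theorem}

For instance, if $\omega,q\ge0$, the inequality $\Delta_pu\ge u^\omega|\nabla u|^q$ has the Liouville property on $H^m$ if and only if
\begin{equation}\label{powers}
\omega+q>p-1\qquad\text{and}\qquad (Q-1)q\le Q(p-1)+\omega\,(p-Q)_+ .
\end{equation}
By comparison, \eqref{old} requires $q<p-1$ and \eqref{amr} requires $q\le p-1$.

On non-abelian groups we do not claim that \eqref{D} is necessary outside cases (a)--(c). In Euclidean space, however, there is a characterization for all $\varphi$ and $l$.

\begin{theorem}\label{thm3}
Let $G=\R^n$, $n\ge2$, and assume \eqref{Phi}, \eqref{F}, \eqref{L}. Put $\Theta_\eps(s)=s^{n-1}f(\eps W(s))\,l(W'(s))$. Then every solution (equivalently, every $C^1$ solution) of \eqref{main} is constant if and only if \eqref{KO1} and \eqref{KO2} hold and
\begin{equation}\label{DE}\tag{$D'$}
\int_1^\infty\Theta_\eps(s)\dd s+\sup_{s\ge1}\,s\,\Theta_\eps(s)=\infty\qquad\text{for every }\eps>0.
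\end{equation}
\end{theorem}

The proof of Theorem \ref{thm1} has two parts. In the first we show that $u=o(d)$, by comparison with an explicit supersolution which blows up on the outer boundary of an annulus. This scheme is that of \cite{MMMR}. However, the gradient of the Kor\'anyi norm vanishes on an axis, and this forces one to compare $l(st)$ with $l(t)$ for all $s\in[0,1]$. The distance $d$ has unit gradient, but the measure contraction property, which is the usual source of upper bounds for $\Delta d$, fails on many Carnot groups \cite{BR}. We use instead an inf-convolution of $d$, which keeps the unit gradient and is semiconcave. Inf-convolution is a standard device, both on Carnot groups \cite{Wa} and in the construction of control-Lyapunov functions \cite{Ri}; see also \cite{DLZ} for the semiconcavity of $d^2$ in step two.

In the second part we test \eqref{main} with functions of $d-u$, which detect only small gradients, and iterate a lower bound for the integral of the right-hand side. For $f\equiv1$ and $l(t)=t^q$, the exponent $Q(p-1)/(Q-1)$ is familiar from the test function method \cite{MP,Go}. Recurrences for the mass of annuli are used in \cite{QSX} for non-coercive inequalities with power nonlinearities.

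\section{Preliminaries}

\subsection{Weak formulation}\label{weaksec}

We use the standard calculus of functions which are locally Lipschitz for $d$. Their distributional gradient is bounded by the local Lipschitz constant, vanishes a.e.\ on each level set and obeys the chain rule. It vanishes identically only for constants. Inequality \eqref{main} means that
\begin{equation}\label{weak}
\int\zeta f(u)\,l(|\nabla u|)\le-\int\cA(\nabla u)\cdot\nabla\zeta
\end{equation}
for all $0\le\zeta\in C_c^\infty(G)$. By mollification, \eqref{weak} extends to compactly supported Lipschitz $\zeta\ge0$. Cut-offs will be built from $\chi(s)=\min\{s_+,1\}$. At points where $|\nabla g|\le b$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{key}
-\cA(\nabla u)\cdot\nabla(u-g)\le\varphi(|\nabla u|)\,(b-|\nabla u|)\le b\,\varphi(|\nabla u|)\,\mathbf 1_{\{|\nabla u|<b\}}\le b\,\varphi(b).
\end{equation}

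If $u=w(r)$, with $r=|z|$ and $w'\ge0$, then
\begin{equation}\label{cyl}
\Dphi u=(\varphi(w'))'+\frac{n-1}r\,\varphi(w').
\end{equation}
Near the axis we shall use, for a fixed $b\in(0,1]$, the profile defined by
\begin{equation}\label{cap}
w(0)=0,\qquad \varphi(w'(r))=br/r_0\quad\text{on }[0,r_0].
\end{equation}
It satisfies $w'\le1$, $w\le r_0$ and $\Dphi u=nb/r_0$. So it solves \eqref{main} on $\{|z|<r_0\}$ for all small $r_0$. If it is continued to a $C^1$ function with $\varphi(w')$ locally Lipschitz, then $\cA(\nabla u)$ is locally Lipschitz, and it is enough to check \eqref{main} almost everywhere.

\subsection{Radialization with unit gradient}

\begin{lemma}\label{gauge}
There is a constant $C_0>0$ such that, for every $R>0$, there is a Lipschitz function $\rho_R$ on $G$ with
\[
d-R\le\rho_R\le d,\qquad |\nabla\rho_R|=1\ \text{ a.e.\ on }\{d>R\},\qquad \Delta\rho_R\le\frac{C_0}R\ \text{ weakly on }B_{6R}.
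\]
\end{lemma}

\begin{proof}
It suffices to construct $\rho=\rho_1$ and to set $\rho_R=R\,\rho\circ\delta_{1/R}$. Let $|y|$ be the Euclidean norm of $y\in G$. Dilating the compact set $\{d=1\}$, we see that $|y|\ge c\,d(y)$ when $d(y)\ge1$. Hence we can fix $A$ such that $A|y|^2>d(y)$ when $d(y)\ge1$. Define
\[
\rho(x)=\min_{y\in G}\big\{A|y|^2+d(x,y)\big\}=\min_{g\in G}\big\{A|xg|^2+d(g)\big\}.
\]
The first expression shows that $\rho$ is $1$-Lipschitz and that $\rho\le d$. A minimizer $y$ satisfies $A|y|^2\le d(x)-d(x,y)\le d(y)$. Thus $d(y)<1$, and $\rho\ge d-1$.

Let $x$ vary in a Euclidean ball containing $\overline B_6$. In the second expression a minimizer has $d(g)\le d(x)$, so $g$ may be restricted to a compact set. The smooth functions $x\mapsto A|xg|^2+d(g)$ then have uniformly bounded first and second Euclidean derivatives. On this ball, therefore, $\rho$ is Lipschitz in the Euclidean sense and $\rho-C|x|^2$ is concave. In coordinates $\Delta=\sum a_{ij}\partial_{ij}+\sum b_i\partial_i$, with smooth coefficients and $(a_{ij})\ge0$. So the sub-Laplacians of the Euclidean mollifications of $\rho$ are bounded above on $B_6$ by a fixed constant $C_0$. In the limit, $\Delta\rho\le C_0$ weakly.

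The same argument shows that $\rho$ is locally Lipschitz on $G$ in the Euclidean sense, hence differentiable a.e. Let $x$ be a point of differentiability with $d(x)>1$, and let $y$ be a minimizer, so that $y\ne x$. Let $x(s)$ be a unit speed minimizing geodesic from $x$ to $y$, with $\dot x=\sum a_iX_i$ and $|a|=1$. Then $x(s)=x+\sum_i\big(\int_0^sa_i\big)X_i(x)+o(s)$, and
\[
\rho(x)-s|\nabla\rho(x)|+o(s)\le\rho(x(s))\le A|y|^2+d(x(s),y)=\rho(x)-s.
\]
Thus $|\nabla\rho(x)|\ge1$. The opposite inequality holds because $\rho$ is $1$-Lipschitz.
\end{proof}

Let $\alpha$ be $C^1$ and piecewise $C^2$, with $\alpha'>0$. Then $\cA(\nabla\alpha(\rho_R))=\varphi(\alpha'(\rho_R))\nabla\rho_R$ a.e.\ on $\{d>R\}$. Testing $\Delta\rho_R\le C_0/R$ with $\zeta\varphi(\alpha'(\rho_R))$, we obtain
\begin{equation}\label{radial}
\Dphi\alpha(\rho_R)\le\Big[(\varphi(\alpha'))'+\frac{C_0}R\,\varphi(\alpha')\Big](\rho_R)
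\end{equation}
weakly on any open subset of $\{R<d<6R\}$ on which $\alpha(\rho_R)$ is defined.

\section{Proof of Theorem \ref{thm1}}

\subsection{Comparison principle}

\begin{proposition}\label{comparison}
Let $u$ be a solution of \eqref{main} and let $\Omega$ be a bounded open set. Let $v>0$ be locally Lipschitz on $\Omega$, with $|\nabla v|$ locally bounded away from zero, and suppose that
\begin{equation}\label{super}
\Dphi v\le\tfrac12f(v)\,l(|\nabla v|)
\end{equation}
weakly on $\Omega$. If $\limsup_{x\to\partial\Omega}(u-v)\le0$, then $u\le v$ on $\Omega$.
\end{proposition}

\begin{proof}
Suppose that $M=\sup_\Omega(u-v)>0$. The set $E=\{u-v\ge M/2\}$ is compact in $\Omega$. On $E$ we have $0<f(v)\le f(u)$, and there are $0<a<b$ such that $|\nabla u|\le b$ and $a\le|\nabla v|\le b$ a.e. For $0<\eta<M/2$ we test both inequalities with $\zeta=(u-v-M+\eta)_+$, which satisfies $\zeta\le\eta$. Write $s=|\nabla u|$ and $t=|\nabla v|$. By Cauchy--Schwarz,
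\[
(\cA(\nabla u)-\cA(\nabla v))\cdot\nabla(u-v)\ge(\varphi(s)-\varphi(t))(s-t),
\]
and therefore
\begin{equation}\label{compint}
\int_{\{\zeta>0\}}\Big[(\varphi(s)-\varphi(t))(s-t)+\zeta f(v)\big(l(s)-\tfrac12l(t)\big)\Big]\le0.
\end{equation}
The integrand is positive where $l(s)>l(t)/2$. The compact set $\{(s,t)\in[0,b]\times[a,b]:l(s)\le l(t)/2\}$ does not meet the diagonal, so on it $(\varphi(s)-\varphi(t))(s-t)\ge c>0$. If we choose $\eta$ with $\eta\max_Ef(v)\max_{[a,b]}l<c$, the integrand is positive a.e.\ on the non-empty open set $\{\zeta>0\}$. This contradicts \eqref{compint}.
\end{proof}

\subsection{Construction of the supersolution}

We shall prescribe the height of the supersolution as a function of its slope. For $t\ge1$ let
\[
S_1(t)=F^{-1}(K(t)),\qquad S_2(t)=\big|\{s>0:\lambda f(s)<J(t)\}\big|.
\]
Both functions are non-decreasing, and $\lambda f(s)\ge J(t)$ for $s>S_2(t)$. By Fubini's theorem, every measurable $P:(0,\infty)\to[1,\infty]$ satisfies
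\[
\int_0^\infty\frac{\dd s}{P(s)}=\int_1^\infty\big|\{s:P(s)<t\}\big|\,\frac{\dd t}{t^2}.
\]
For $t>1$ we have $K^{-1}(y)<t$ if and only if $y<K(t)$, and likewise for $J$. Hence, with the same $\lambda$ when $i=2$,
\begin{equation}\label{dual}
(KO_i)\iff\int_1^\infty\frac{S_i(t)}{t^2}\dd t<\infty,\qquad i=1,2.
\end{equation}
We also record that, if $S$ is continuous and non-decreasing on $[a,\infty)$, $a>0$, and $C^1$ in the interior, then
\begin{equation}\label{parts}
\int_a^\infty\frac{S'(t)}t\dd t=\int_a^\infty\frac{S(t)-S(a)}{t^2}\dd t.
\end{equation}

\begin{lemma}\label{barrier}
Assume \eqref{KO1} and \eqref{KO2}. For each $\eps\in(0,1]$ there are $\kappa,T>0$ and a positive convex function $\alpha\in C^2([0,T))$ such that $\alpha'(0)=\eps$, $\alpha(r)\to\infty$ as $r\to T$, and
\begin{equation}\label{barineq}
(\varphi(\alpha'))'\le\tfrac14f(\alpha)\,l(\alpha'),\qquad \kappa\,\varphi(\alpha')\le\tfrac14f(\alpha)\,l(\alpha').
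\end{equation}
\end{lemma}

\begin{proof}
Fix $0\le g\in C_c^\infty((1,2))$ with integral $1$. For $t\ge\eps$ define
\[
\widetilde S_1(t)=F^{-1}\Big(1+\int_\eps^t\frac{s\varphi'(s)}{l(s)}\dd s\Big),\qquad \widetilde S_2(t)=\int_1^2S_2(st/\eps)\,g(s)\dd s,
\]
and $S(t)=4\widetilde S_1(t)+\widetilde S_2(t)+\log(t/\eps)$. Then $S$ is positive, unbounded and $C^1$, with $S'>0$. Since $F^{-1}$ is concave and vanishes at $0$, it is subadditive, so $\widetilde S_1\le S_1+C$ on $[1,\infty)$. Also $S_2(t/\eps)\le\widetilde S_2(t)\le S_2(2t/\eps)$. By \eqref{dual} and \eqref{parts},
\[
r(t)=\int_\eps^t\frac{S'(s)}s\dd s
\]
maps $[\eps,\infty)$ diffeomorphically onto a bounded interval $[0,T)$. Define $\alpha(r(t))=S(t)$. At the point $r(t)$ we have $\alpha'=t$ and $\alpha''=t/S'(t)$, so $(\varphi(\alpha'))'=t\varphi'(t)/S'(t)$. The first inequality in \eqref{barineq} follows from
\[
f(S)S'\ge4f(\widetilde S_1)\widetilde S_1'=4t\varphi'(t)/l(t).
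\]
Next, $\varphi/l$ is bounded on $[\eps,1]$, $J\ge J(1)>0$, and $S(t)>S_2(t/\eps)$. Hence
\[
\varphi(t)/l(t)\le C_\eps J(t/\eps)\le C_\eps\lambda f(S(t))\qquad\text{for }t\ge\eps.
\]
This is the second inequality, with $\kappa=1/(4\lambda C_\eps)$.
\end{proof}

\begin{proposition}\label{sublinear}
If \eqref{KO1} and \eqref{KO2} hold, every solution of \eqref{main} satisfies $u=o(d)$ as $d\to\infty$.
\end{proposition}

\begin{proof}
Let $u^*(r)=\max_{\overline B_r}u$. Fix $\eps\in(0,1]$, take $\alpha,\kappa,T$ from Lemma \ref{barrier}, and set $\alpha(r)=\alpha(0)+\eps r$ for $r<0$. For $R\ge R_\eps=\max\{T,\,C_0/\kappa,\,\alpha(0)/\eps\}$ consider
\[
v=u^*(2R)+3\eps R+\alpha(\rho_R-4R)\qquad\text{on }\Omega=\{R<\rho_R<4R+T\}.
\]
We have $\Omega\subset\{R<d<6R\}$. On $\Omega$ we have $v\ge\alpha((\rho_R-4R)_+)$ and $|\nabla v|=\alpha'((\rho_R-4R)_+)\ge\eps$. By \eqref{radial} and \eqref{barineq}, $v$ satisfies \eqref{super}. Where $\rho_R=R$ we have $d\le2R$, so $u\le v$ there, while $v\to\infty$ as $\rho_R\to4R+T$. Proposition \ref{comparison} gives $u\le v$ on $\Omega$.

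A point of $\overline B_{4R}\setminus\overline B_{2R}$ has $R<\rho_R\le4R$. Consequently
\[
u^*(4R)\le u^*(2R)+3\eps R+\alpha(0)\le u^*(2R)+4\eps R\qquad\text{for }R\ge R_\eps.
\]
Summing over dyadic radii, we get $\limsup_{r\to\infty}u^*(r)/r\le4\eps$, and $\eps$ is arbitrary.
\end{proof}

\subsection{Last step of the proof}

Assume \eqref{KO1}, \eqref{KO2} and \eqref{D}, and let $u$ be a solution. Let $\mu$ be the measure with density $f(u)l(|\nabla u|)$, and let $\sigma=d-u\le d$. By Proposition \ref{sublinear} there is $r_0\ge1$ such that
\begin{equation}\label{proper}
\{\sigma\le r\}\subset B_{2r}\qquad\text{for }r\ge r_0.
\end{equation}

\emph{Step 1: an upper bound for $\mu$.} Given $b>0$, the function $\zeta=\chi\big(2+\frac{u-bd}{br}\big)$ equals $1$ on $B_r$. Since $u=o(d)$, it vanishes outside $B_{4r}$ for large $r$. By \eqref{weak} and \eqref{key}, $\mu(B_r)\le c_0(4r)^Q\varphi(b)/r$. As $b$ is arbitrary,
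\begin{equation}\label{upper}
\mu(B_r)=o(r^{Q-1})\qquad\text{as }r\to\infty.
\end{equation}

\emph{Step 2: a lower bound for the flux above a given height.} For a number $\eps>0$ to be chosen, let $v(r)=\eps W(r/\eps)$ for $r\ge\eps$ and $v(r)=0$ for $r<\eps$. For $r>\eps$ we have $\varphi(v'(r))=(\eps/r)^{Q-1}$. By concavity on $[\eps,\infty)$, $v(4R)\le8v(R)$ for $R\ge2\eps$. Put
\[
E_a=\{u>a\,v(d)\},\qquad U_{a,R}=E_a\cap\{R<\sigma<2R\}\cap\{|\nabla u|<1\}.
\]
We claim that, for $\frac12\le b<a\le1$ and $R\ge\max\{r_0,2\eps\}$,
\begin{equation}\label{flux}
\mu\big(E_a\cap\{\sigma\le R\}\big)\le\frac1R\int_{U_{b,R}}\varphi(|\nabla u|)+\frac{8c_0Q\,\eps^{Q-1}}{a-b}.
\end{equation}
To see this, we test with $\zeta_1\zeta_2$, where
\[
\zeta_1=\chi\Big(2-\frac\sigma R\Big),\qquad \zeta_2=\chi\Big(1+\frac{u-a\,v(d)}{(a-b)\,v(R)}\Big).
\]
The product equals $1$ on $E_a\cap\{\sigma\le R\}$, and it is supported in $B_{4R}$ by \eqref{proper}. Where $\sigma>R$ and $\zeta_2>0$ we have $d>R$, and so $u>a\,v(d)-(a-b)v(R)\ge b\,v(d)$. Thus \eqref{key} gives
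\[
-\zeta_2\,\cA(\nabla u)\cdot\nabla\zeta_1\le\frac{\varphi(|\nabla u|)}R\,\mathbf 1_{U_{b,R}},\qquad
-\zeta_1\,\cA(\nabla u)\cdot\nabla\zeta_2\le\frac{v'(d)\,\varphi(v'(d))}{(a-b)\,v(R)}\,\mathbf 1_{B_{4R}}.
\]
The claim follows, because
\[
\int_{B_{4R}}v'(d)\,\varphi(v'(d))=c_0Q\int_\eps^{4R}v'\varphi(v')\,r^{Q-1}\dd r=c_0Q\,\eps^{Q-1}v(4R).
\]

\emph{Step 3: the flux produces mass.} Let $c_1=4^{Q+1}c_0$ and $\Theta(s)=f\big(\frac\eps2W(s)\big)\Lambda(W'(s))$. Let $L\ge2\eps$, $R\ge\max\{r_0,L\}$ and $M=c_1L^{Q-1}$. Suppose that
\begin{equation}\label{hyp}
\mu\big(E_a\cap\{\sigma\le R\}\big)\ge M,\qquad \frac{8c_0Q\,\eps^{Q-1}}{a-b}\le\frac M2.
\end{equation}
By \eqref{flux}, $\int_{U_{b,R}}\varphi(|\nabla u|)\ge MR/2$. The points where $|\nabla u|\le W'(R/L)$ contribute at most $(R/L)^{1-Q}c_0(4R)^Q=MR/4$ to this integral. At the other points of $U_{b,R}$ we have
\[
l(|\nabla u|)\ge\Lambda(W'(R/L))\,\varphi(|\nabla u|),\qquad u\ge\tfrac12v(R)\ge\tfrac\eps2W(2R/L).
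\]
Since $f$, $W$ and $\Lambda$ are non-decreasing and $W'$ is decreasing, we conclude that
\begin{equation}\label{gain}
\mu(U_{b,R})\ge\frac{MR}4\,f\big(\tfrac\eps2W(2R/L)\big)\,\Lambda(W'(R/L))\ge\frac{ML}4\int_{R/L}^{2R/L}\Theta.
\end{equation}

\emph{Step 4: iteration.} Suppose that $u$ is not constant. Then $\nabla u\ne0$ on a subset of $\{u>0\}$ of positive measure. So there are $u_0>0$, $R_0\ge r_0$ and $L_0\in(0,1]$ with
\[
\mu\big(\{u>u_0\}\cap B_{R_0}\big)\ge c_1L_0^{Q-1}.
\]
For $j\ge0$ set $L_j=2^jL_0$, $M_j=c_1L_j^{Q-1}$ and $a_j=\frac12(1+2^{-j})$. Since $W(r)=o(r)$, we can now choose $\eps$ so small that
\[
2\eps\le L_0,\qquad v(R_0)=\eps W(R_0/\eps)\le u_0,\qquad 64c_0Q\,\eps^{Q-1}\le M_0.
\]
As $Q\ge2$, the second inequality in \eqref{hyp} then holds for $(a,b,M)=(a_j,a_{j+1},M_j)$ and every $j$. By \eqref{D} we may define an increasing sequence by
\[
Z_0=R_0/L_0\ge1,\qquad \int_{Z_j}^{Z_{j+1}}\Theta=\frac{2^{Q+1}}{L_j}.
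\]
Since $\sum1/L_j<\infty$ and $\int^\infty\Theta=\infty$, this sequence has a finite limit $Z$. We prove by induction that
\begin{equation}\label{induction}
\mu\big(E_{a_j}\cap\{\sigma\le L_jZ_j\}\big)\ge M_j.
\end{equation}
For $j=0$ this follows from $v(R_0)\le u_0$. Assume it for $j$, and let $k$ be the largest integer with $2^kZ_j\le Z_{j+1}$. Then \eqref{gain} applies with $L=L_j$, $b=a_{j+1}$ and $R=2^iL_jZ_j$, for $i=0,\dots,k$. The corresponding sets $U_{b,R}$ are disjoint and lie in $E_{a_{j+1}}\cap\{\sigma\le L_{j+1}Z_{j+1}\}$. The $\mu$-measure of the latter set is therefore at least
\[
\frac{M_jL_j}4\int_{Z_j}^{Z_{j+1}}\Theta=2^{Q-1}M_j=M_{j+1}.
\]
This proves \eqref{induction}. By \eqref{proper} it follows that $\mu(B_{2ZL_j})\ge c_1L_j^{Q-1}$ for all $j$, which contradicts \eqref{upper}.

Hence $u$ is a constant $c$. If $l(0)>0$, then \eqref{main} forces $f(c)=0$, and so $c=0$. \qed

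\section{Proof of Theorem \ref{thm2}}

Theorem \ref{thm1} gives iii)$\Rightarrow$i), and i)$\Rightarrow$ii) is trivial. It remains to construct a non-constant $C^1$ solution when one of the three conditions fails.

\subsection{Necessity of the Keller--Osserman conditions}\label{necKO}

Here we use only \eqref{Phi}, \eqref{F} and \eqref{L}. Define $w$ on $[0,r_0]$ by \eqref{cap}, with $b=1$ and $r_0$ small. By Peano's theorem we can continue it by a maximal solution, on an interval $[r_0,T)$, of the system
\[
w'=t,\qquad \varphi'(t)\,t'=\Big(f(w)\,l(t)-\frac{\varphi(t)}r\Big)_+,\qquad t(r_0)=1.
\]
Both $w$ and $t$ are non-decreasing. If $T=\infty$, then \eqref{cyl} and $n\ge2$ show that $w(|z|)$ is an unbounded $C^1$ solution of \eqref{main}. So it suffices to prove that $T<\infty$ implies both \eqref{KO1} and \eqref{KO2}.

If $T<\infty$, then $t(r)\to\infty$ as $r\to T$, by maximality. From $(K(t))'\le f(w)w'$ we get $K(t)\le F(w)$. At any point where $t'>0$ we have $\varphi(t)/l(t)<Tf(w)$. If $t(r)>1$, then by the mean value theorem the values taken by $t$ at such points of $[r_0,r]$ are dense in $[1,t(r)]$. Hence $J(t(r))\le Tf(w(r))$.

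We have shown that $w'\le P(w)$ on $[r_0,T)$ for each of the non-decreasing functions $P(s)=K^{-1}(F(s))$ and $P(s)=J^{-1}(Tf(s))$. Therefore
\[
\int_{w(r_0)}^{w(T^-)}\frac{\dd s}{P(s)}\le T.
\]
If $w(T^-)$ is finite, then $P=\infty$ on $[w(T^-),\infty)$, because $w'\to\infty$. In either case $1/P\in L^1(+\infty)$, as required.

\subsection{Necessity of the divergence condition}

Assume (b) or (c), and suppose that $\Theta(s)=f(\eps W(s))\Lambda(W'(s))$ is integrable on $[1,\infty)$ for some $\eps>0$. Let $\beta=(Q-1)/(p-1)$. Integrating \eqref{Phip} and using \eqref{L0}, we have
\begin{equation}\label{asym}
\varphi(t)\asymp t^{p-1},\quad l(t)\le C\varphi(t)\Lambda(t)\quad\text{on }(0,1],\qquad W'(r)\asymp r^{-\beta}\quad\text{on }[1,\infty).
\end{equation}
In particular $l(0)=0$.

We need a homogeneous norm $N$ which is smooth away from $o$. In case (c) we take $N=|z|$ if $Q=2$, and $N=\Gamma^{1/(2-Q)}$ if $Q\ge3$. Here $\Gamma$ is the fundamental solution of $-\Delta$, which on $G\setminus\{o\}$ is positive, smooth, harmonic and homogeneous of degree $2-Q$ (see \cite{Fo} and \cite[Chapter 5]{BLU}). In case (b) we take the Kor\'anyi norm $N=(|z|^4+\tau^2)^{1/4}$. Write $\xi=|\nabla N|$. In both cases
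\begin{equation}\label{N1}
\Delta N=(Q-1)\xi^2/N,\qquad \xi\le C,\qquad |\nabla^2N|\le C/N,\qquad |z|\le CN.
\end{equation}
On $H^m$ we have $|\nabla\tau|=2|z|$, $z\cdot\nabla\tau=0$ and $\nabla^2\tau=0$. Differentiating $N^4$, we find in case (b) the further relations
\begin{equation}\label{N2}
|z|=N\xi,\qquad |\nabla^2N|\le C\xi^2/N,\qquad \nabla^2N(\nabla N,\nabla N)=0.
\end{equation}
Our solution will be a function of $N$ plus a correction which takes over where $\xi$ is small. Below, $c$ and $C$ depend only on $G,\varphi,f,l,\eps$. The parameters $A,B\ge1$ and $\delta>0$ will be fixed in terms of these constants, and $R\ge4$ is then taken large.

\emph{Step 1: a slowly varying majorant.} Let $g(s)=(s^{\gamma\beta/2}+s^{-\gamma\beta/2})^{-1}$ and
\[
\theta(r)=B\int_1^\infty\Theta(s)\,g(r/s)\dd s.
\]
Then $\theta$ is smooth, $\theta(r)\to0$ as $r\to\infty$, and $\int^\infty\theta(r)\dd r/r<\infty$. For $r\ge2$,
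\begin{equation}\label{theta}
r|\theta'|+r^2|\theta''|\le C\theta,\qquad \theta(r)\ge c\,r^{-\gamma\beta/2},\qquad \theta(r)\ge cB\int_{r/2}^r\Theta.
\end{equation}
The first estimate is inherited from $g$. The other two follow by restricting the integral to $[1,2]$ and to $[r/2,r]$.

\emph{Step 2: a strict subsolution.} On $\{N\ge R\}$ let $w=h(N)+k(N)|z|^2$, where
\[
h(R)=0,\qquad h'(r)=r^{-\beta}\exp\Big(-A\int_r^\infty\theta(s)\frac{\dd s}s\Big),\qquad k(r)=\theta(r)\,r^{-\beta-1}.
\]
Thus $h''=(A\theta-\beta)h'/r$. We take $R$ so large that $A\theta\le1$ and $h'\ge r^{-\beta}/2$ for $r\ge R$. Then
\[
\nabla w=(h'+k'|z|^2)\nabla N+2kz,\qquad \nabla^2w=\mathcal H+2kI+\mathcal E,
\]
where
\begin{align*}
\mathcal H&=h'\nabla^2N+h''\,\nabla N\otimes\nabla N,\\
\mathcal E&=k'|z|^2\nabla^2N+k''|z|^2\,\nabla N\otimes\nabla N+2k'(z\otimes\nabla N+\nabla N\otimes z).
\end{align*}
By \eqref{N1} and \eqref{theta},
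\begin{equation}\label{west}
|\nabla w|\le CN^{-\beta},\qquad |\nabla^2w|\le CN^{-\beta-1},\qquad |\operatorname{tr}\mathcal E|\le Ck\xi.
\end{equation}
Where $\nabla w\ne0$, put $\nu=\nabla w/|\nabla w|$. We claim that
\begin{equation}\label{Lp}
\Delta w+(p-2)\nabla^2w(\nu,\nu)\ge\Big((p-1)h''+\frac{Q-1}Nh'\Big)\xi^2+2(n+p-2)k-Ck\xi.
\end{equation}
In case (c) this follows at once from \eqref{N1} and \eqref{west}. In case (b), \eqref{N2} gives
\[
|\mathcal E|\le Ck\xi,\qquad |\mathcal H|\le CN^{-\beta-1}\xi^2,\qquad |\nabla w-h'\nabla N|\le C\theta h'\xi.
\]
For large $R$, then, $\nabla w$ vanishes exactly where $z=0$. Elsewhere $|\nu-\nu_0|\le C\theta$, where $\nu_0=\nabla N/\xi$. Hence $\mathcal H(\nu,\nu)$ differs from $\mathcal H(\nu_0,\nu_0)=h''\xi^2$ by at most $Ck\xi$, and \eqref{Lp} follows.

The coefficient of $\xi^2$ in \eqref{Lp} equals $(p-1)A\theta h'/N\ge(p-1)Ak/2$. We fix $A$ so that $(p-1)A\xi^2/2-C\xi\ge-1$ for all $\xi\ge0$. Since $n+p-2>1$, we get
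\begin{equation}\label{strict}
\Delta w+(p-2)\nabla^2w(\nu,\nu)\ge k.
\end{equation}

\emph{Step 3: truncation.} For large $R$ we have $\max_{\{N=R\}}w\le C\theta(R)R^{1-\beta}<h(2R)$. Choose $w_0$ with $\max_{\{N=R\}}w<w_0<h(2R)$. Let $\eta\in C^2(\R)$ be convex, with $\eta=0$ on $(-\infty,w_0]$ and $0<\eta'\le\delta$ on $(w_0,\infty)$. Set $u=\eta(w)$ on $\{N\ge R\}$ and $u=0$ elsewhere. Then $u\in C^2(G)$ is non-negative and not constant.

By \eqref{asym} and $R\ge4$, we have $w\le\int_1^Nr^{-\beta}\dd r+CN^{1-\beta}\le CW(N/2)$. Using also \eqref{west}, we fix $\delta$ so small that
\[
u\le\eps W(N/2),\qquad t:=|\nabla u|\le W'(N)\qquad\text{on }\{N\ge R\}.
\]
At points where $t>0$,
\[
\Dphi u=\frac{\varphi(t)}{|\nabla w|}\Big[\Delta w+\Big(\frac{t\varphi'(t)}{\varphi(t)}-1\Big)\nabla^2w(\nu,\nu)\Big]+\varphi'(t)\,\eta''(w)\,|\nabla w|^2.
\]
By \eqref{Phip}, \eqref{west} and \eqref{strict}, the bracket is at least $k-CN^{-\gamma\beta}N^{-\beta-1}$. By \eqref{theta} this exceeds $k/2$ if $R$ is large. Hence $\Dphi u\ge c\,\varphi(t)\theta(N)/N$. On the other hand, \eqref{asym} and \eqref{theta} give
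\[
f(u)\,l(t)\le C\varphi(t)\,f(\eps W(N/2))\,\Lambda(W'(N))\le\frac{C\varphi(t)}N\int_{N/2}^N\Theta\le\frac CB\,\varphi(t)\,\frac{\theta(N)}N.
\]
With $B\ge C/c$, inequality \eqref{main} holds pointwise on the open set $\{\nabla u\ne0\}$.

\emph{Step 4: the critical set.} Let $0\le\zeta\in C_c^\infty(G)$. Define $\chi_j=\chi(j|\nabla u|-1)$ in case (c), and $\chi_j=\chi(ju-1)\,\chi(j|z|-1)$ in case (b). These functions are supported in $\{\nabla u\ne0\}$ and tend to $1$ there. So \eqref{weak} holds for $\zeta\chi_j$. Both $\cA(\nabla u)$ and $l(|\nabla u|)$ vanish on the critical set, so to obtain \eqref{weak} for $\zeta$ it suffices to show that
\[
\limsup_{j\to\infty}\Big(-\int\zeta\,\cA(\nabla u)\cdot\nabla\chi_j\Big)\le0.
\]
In case (c) the integrand is bounded by $C(u,\zeta)\,j\varphi(2/j)$, hence uniformly in $j$. It vanishes a.e.\ outside $\{0<|\nabla u|<2/j\}\cap\operatorname{supp}\zeta$, whose measure tends to $0$. In case (b) the derivative of the first factor of $\chi_j$ gives a non-positive contribution, and that of the second gives $O(j^{1-n})$. Thus $u$ is a solution. \qed

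\section{Proof of Theorem \ref{thm3}}

By Subsection \ref{necKO} we may assume \eqref{KO1} and \eqref{KO2}. We parametrize radial functions by their slope. Let $e(s)$ be a positive non-increasing $C^1$ function on a subinterval of $[1,\infty)$. Put $r(s)=s/e(s)$, and let $w$ satisfy $w'(r(s))=W'(s)$. Then $r^{n-1}\varphi(w')=e^{1-n}$, so that
\begin{equation}\label{param}
r'(s)=\frac{e+s|e'|}{e^2},\qquad \Dphi w(|x|)=(n-1)\,s^{1-n}\frac{e\,|e'|}{e+s|e'|}\quad\text{at }|x|=r(s).
\end{equation}

\emph{Sufficiency of \eqref{DE}.} Let $u$ be a solution and let $x_0$ be a point with $u(x_0)>0$. After a translation, $x_0=0$. Fix $r_0>0$ and $s_0>1$, and put $M=\max_{|x|\le r_0}u$ and $e_0=s_0/r_0$. Choose $\eps\le1/e_0$ with $\eps W(s_0)\le M$. We prescribe $e(s_0)=e_0$ and $w(r_0)=M$. However $e$ is continued for $s\ge s_0$, we have $r'\ge1/e_0\ge\eps$, and so $w(r(s))\ge\eps W(s)$.

If $\int^\infty\Theta_\eps=\infty$, we take $e'=-\Theta_\eps/(2(n-1))$ up to the first zero $s_1$ of $e$. Then $r(s)\to\infty$ as $s\to s_1$, and \eqref{param} gives
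\[
\Dphi w\le\tfrac12s^{1-n}\Theta_\eps(s)\le\tfrac12f(w)\,l(w').
\]
Otherwise, \eqref{DE} provides $s_1>s_0$ with $s_1\Theta_\eps(s_1)\ge2(n-1)e_0$. We take $e\equiv e_0$ on $[s_0,s_1]$, where $\Dphi w=0$. For $r\ge s_1/e_0$ we continue $w$ with constant slope $W'(s_1)$. There
\[
\Dphi w=(n-1)s_1^{1-n}/r\le(n-1)e_0s_1^{-n}\le\tfrac12s_1^{1-n}\Theta_\eps(s_1)\le\tfrac12f(w)\,l(w').
\]

In both cases $w(|x|)$ satisfies \eqref{super} on $\{|x|>r_0\}$, and $0<W'(s_1)\le w'\le W'(s_0)$. Since $u=o(|x|)$ by Proposition \ref{sublinear}, Proposition \ref{comparison} applies on all large annuli. It yields $u\le M+W'(s_0)|x|$ on $\R^n$. Letting $s_0\to\infty$ and then $r_0\to0$, we get $u\le u(x_0)$. Thus the continuous function $u\ge0$ takes at most one positive value, and so it is constant.

\emph{Necessity of \eqref{DE}.} Suppose that both terms in \eqref{DE} are finite for some $\eps$. For a constant $E\ge2\sup s\Theta_\eps(s)$, let
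\[
e(s)=E+2\int_s^\infty\Theta_\eps\qquad(s\ge2),\qquad r_0=r(2)\le2/E.
\]
Define $w$ on $[0,r_0]$ by \eqref{cap} with $b=2^{1-n}$, and on $[r_0,\infty)$ by $w'(r(s))=W'(s)$. Then $w$ is $C^1$. Since $s|e'|\le e$, \eqref{param} gives $r'\le2/E$ and
\[
\Dphi w\ge s^{1-n}\Theta_\eps(s)=f(\eps W(s))\,l(w').
\]
For large $E$ we have $w(r(s))\le2(1+W(s))/E\le\eps W(s)$ for all $s\ge2$, and $r_0$ is as small as Subsection \ref{weaksec} requires. So $w(|x|)$ is a non-constant $C^1$ solution. \qed

\section{Monotone gradient terms and examples}

The next result explains why \eqref{KO2} does not appear in \cite{MMMR,BM1}.

\begin{proposition}\label{mono}
If $l$ is $C$-increasing on $[1,\infty)$, then \eqref{KO1} implies \eqref{KO2}.
\end{proposition}

\begin{proof}
By \eqref{dual} and \eqref{parts}, $T=\int_1^\infty S_1'(s)\dd s/s$ is finite. Since $K'=f(S_1)S_1'$,
\[
\varphi(t)-1=\int_1^tl(s)\,f(S_1(s))\,\frac{S_1'(s)}s\dd s\le CT\,l(t)\,f(S_1(t)).
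\]
Also $l(t)\ge l(1)/C$. So there is $\lambda$ such that $\varphi(t)/l(t)\le\lambda f(1+S_1(t))$ for all $t\ge1$. The right-hand side is non-decreasing, hence it also bounds $J(t)$. Thus $S_2\le1+S_1$, and \eqref{dual} applies.
\end{proof}

\begin{remark}
None of our conditions changes when $f$ is multiplied by a positive constant. For \eqref{KO1} this follows from $F(cs)\le cF(s)$ for $0<c\le1$. Consequently Theorems \ref{thm1}--\ref{thm3} remain true if $f$ is only $C$-increasing, with the conditions evaluated on the comparable function $s\mapsto\max_{[0,s]}f$.
\end{remark}

\begin{example}
Let $\varphi(t)=t^{p-1}$, $f(s)=s^\omega$ and $l(t)=t^q$, with $\omega,q\ge0$. Then \eqref{KO1} means $\omega+q>p-1$, and it implies \eqref{KO2}. If $q\le p-1$, then \eqref{liminf} holds. If $q>p-1$, then \eqref{L0} holds and \eqref{D} reads
\[
\int^\infty W(r)^\omega\,r^{Q-1-q(Q-1)/(p-1)}\dd r=\infty.
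\]
Here $W$ is bounded if $p<Q$, equals $\log r$ if $p=Q$, and grows like $r^{(p-Q)/(p-1)}$ if $p>Q$. This gives \eqref{powers}. That range is sufficient on every Carnot group. It is also necessary on $H^m$ and $\R^n$, and on every Carnot group when $p=2$.
\end{example}

\begin{example}
On a Carnot group with $Q\ge3$, consider
\[
\operatorname{div}\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\ge f(u)\,\frac{|\nabla u|^q}{(1+|\nabla u|)^{q+a}},\qquad q\ge0,\quad a>0.
\]
Here $J(t)\asymp t^a$, $K(t)\le Ct^a$, and $W$ is bounded. Since $F(s+1)\ge f(s)$, \eqref{KO2} implies \eqref{KO1}. By Theorem \ref{thm2}, the Liouville property holds if and only if
\[
f^{-1/a}\in L^1(+\infty)\qquad\text{and}\qquad q\le\frac Q{Q-1}.
\]
The hypotheses \eqref{amr} cover only $q+a\le1$ and $f(s)\ge c\,s^\omega$ with $\omega>a$.
\end{example}

\begin{example}\label{ex3}
Let $\varphi(t)=t$. If $l(t)=t$ and $f\equiv1$, then \eqref{KO2} holds and \eqref{KO1} fails. Conversely, let $f(s)=s^2$, and let $l=1$ except on short intervals around the integers $j\ge2$, on which $l$ dips to the minimum $l(j)=1/j$. If the intervals are short enough, then $K(t)\le t^2$, so \eqref{KO1} holds. But $J(t)\ge t^2/4$, so \eqref{KO2} fails and there are non-constant solutions on every Carnot group. Thus, even for the Laplacian, the monotonicity of $l$ in \eqref{old} cannot be dropped without adding a second condition.
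\end{example}

\end{document}
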